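\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}{{\bf a}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bp}{{\bf p}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cN}{{\cal N}}

\title{Non-uniform Centralized Caching beyond Two Files:\\ The Optimal Trade-off for Four Users\\ and the Limits of the Permutation Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study centralized coded caching with $K$ users and $N$ files of arbitrary popularities under uncoded placement. Sahraei, Quinton and Gastpar derived a lower bound on the expected delivery rate, proved it tight for two files, and conjectured that it is always tight. We settle this conjecture: the bound is tight for all popularities and cache sizes if and only if $N\le 2$ or $K\le 3$. For every other pair $(N,K)$ there are instances where it falls short by at least an absolute constant. The proof rests on a stronger converse, which accounts jointly for the interference at several users. We match this converse with new delivery strategies, and obtain the optimal memory-rate trade-off for up to four users, any number of files, any popularities and any cache size. Finally, for all parameters, we show that the optimal rate exceeds the conjectured value by a factor of at most $2+1/(K-1)$.
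\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{aches} placed near the users allow a network to move part of its load away from the busiest hours. In coded caching \cite{mn}, a server fills the caches of $K$ users before their requests are known, and later answers all the requests with one broadcast message. Since the caches hold different data, a single coded symbol can serve several users. When the $N$ files are equally popular and the caches store uncoded symbols, the trade-off between the cache size and the expected length of the message is known exactly \cite{yma}; see also \cite{wtp}.

Unequal popularities make the problem harder. A popular file deserves more memory, but files that are replicated to different degrees no longer fit into the same coded symbols. Sahraei, Quinton and Gastpar \cite{sqg} overcame this for $N=2$. Their converse, which we call the \emph{permutation bound}, holds for every $N$. They conjectured that their placement, with a suitable delivery strategy, always attains it \cite[Remark 5]{sqg}. This paper determines for which $(N,K)$ that is true.

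\subsection{Related Work}
One line of work groups the files by popularity and seeks order-optimality \cite{nm,ji,zlw}. In particular, Zhang, Lin and Wang \cite{zlw} cache only the files whose popularity exceeds a threshold. They prove that this is within a large constant factor and an additive constant of the best scheme, even if coded placement is allowed. A second line fixes an XOR-based delivery rule and optimizes the placement for it \cite{jin,slb}.

For arbitrary popularities, the exact trade-off under uncoded placement has been found for two files \cite{sqg} and, by Deng and Dong \cite{dd}, for two users. In both cases it equals the permutation bound. The paper \cite{dd} also treats more users with distinct requests, within a restricted class of ``popularity-first'' placements. For three users and a fixed placement, the delivery phase is an index coding problem solved by Unal and Wagner \cite{uw}. Our three-user result should be seen as the caching counterpart of their theorem, although we prove it directly.

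Several of our tools have earlier sources. Submodularity is known to improve on acyclic bounds in index coding \cite{bkl}. The many-set form that we need was used for broadcast problems by Tian \cite{latent} and by Salimi, Liu and Cui \cite{slc}. Our delivery strategies end with a compression step, as in \cite{sqg} and in local-coloring index codes \cite{sdl}. They also send some symbols in smaller multicast groups than the caches would permit, an idea found in \cite{rwm}.

\subsection{Our Contributions}
\begin{itemize}
\item We prove a converse that strengthens the permutation bound (Theorem \ref{thm:conv}). For every $K$ and every symmetric placement, it gives the exact delivery rate when three files are requested, two of them by one user each.
\item We find the optimal expected rate for $K\le4$ and arbitrary $N$, popularities and cache size (Theorem \ref{thm:exact}). For $K=4$ the formula contains terms that the permutation bound lacks.
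\item We show that the conjecture of \cite{sqg} fails for every $N\ge3$ and $K\ge4$, by an amount that does not vanish as the system grows (Theorem \ref{thm:fail}). It holds for all other $(N,K)$.
\item We show that the conjectured value is always correct within a factor of $2+1/(K-1)$ (Theorem \ref{thm:factor}).
\end{itemize}
We do not determine the exact trade-off when $N\ge3$ and $K\ge5$.

Sections \ref{sec:not} and \ref{sec:model} set up the problem, and Section \ref{sec:ex} presents the main idea on an example. Sections \ref{sec:place}, \ref{sec:del} and \ref{sec:conv} treat the placement, the delivery and the converse. The optimality results are in Section \ref{sec:opt}. Section \ref{sec:num} evaluates a smallest counterexample exactly, and Section \ref{sec:end} concludes.

\section{Notation}\label{sec:not}
We write $[n]=\{1,\dots,n\}$, $[0:n]=\{0,\dots,n\}$ and $x^+=\max(x,0)$. We set $\binom nr=0$ unless $0\le r\le n$. A sequence $f=(f(0),\dots,f(K))$ is extended to the real interval $[0,K]$ by linear interpolation. For $i\in[K]$ let
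\begin{equation}
c_i(r)=\frac{\binom{K-i}{r}}{\binom Kr}=\frac{\binom{K-r}{i}}{\binom Ki},\qquad r\in[0:K].
\end{equation}
This is the probability that a uniformly random set of $r$ users avoids $i$ given users. The second difference of $c_i$ is $\binom{K-r-2}{i-2}/\binom Ki$. Hence every $c_i$ is non-increasing and convex, and $c_2$ is a strictly convex sequence. For $K=4$ we have
\[
c_1=(1,\tfrac34,\tfrac12,\tfrac14,0),\quad c_2=(1,\tfrac12,\tfrac16,0,0),\quad c_3=(1,\tfrac14,0,0,0),\quad c_4=(1,0,0,0,0),
\]
and we need three more convex sequences:
\begin{align}
\alpha&=\tfrac12(2c_2-c_3+c_4)=(1,\tfrac38,\tfrac16,0,0),\nonumber\\
\beta&=\tfrac12(3c_3-c_4)=(1,\tfrac38,0,0,0),\label{eq:abc}\\
\gamma&=\tfrac12(c_1+c_4)=(1,\tfrac38,\tfrac14,\tfrac18,0).\nonumber
\end{align}

\section{Model Description and Problem Statement}\label{sec:model}
The model is that of \cite{sqg}. Each of the files $W_1,\dots,W_N$ has $F$ symbols. All symbols are independent and uniform over a sufficiently large finite field; more than $K$ elements will suffice. Lengths $|\cdot|$ and entropies $H(\cdot)$ are measured in units of one file.

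The cache $Z_k$ of user $k$ is a set of file symbols of total length at most $M\in[0,N]$. After the caches are filled, the users draw requests $d_1,\dots,d_K$ independently from a distribution $\bp$ on $[N]$. The server broadcasts a function $X_\bd$ of the files, and user $k$ must recover $W_{d_k}$ without error from $(X_\bd,Z_k,\bd)$. The delivery rate is $H(X_\bd)$. We denote by $\bar R^*$ the infimum of the expected delivery rates achievable as $F\to\infty$.

Let $\cN$ be the set of requested files, and let $\Omega_j$ be the set of users who request $W_j$. Define
\begin{equation}
{\cal T}(M)=\Big\{\bt\in[0,K]^N:\sum_j t_j\le KM\Big\},\qquad
B_\bd(\bt)=\max_{\pi}\sum_{i=1}^{|\cN|}c_i(t_{\pi(i)}),
\end{equation}
where $\pi$ runs over the orderings of $\cN$. The permutation bound \cite[Theorem 2]{sqg} is
\begin{equation}
\bar R^*\ge\bar B:=\min_{\bt\in{\cal T}(M)}\E\, B_\bd(\bt).
\end{equation}
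(Requiring $\sum_jt_j=KM$, as in \cite{sqg}, gives the same minimum, because the $c_i$ are non-increasing.) The conjecture asserts that $\bar R^*=\bar B$.

\section{Motivating Example: The Case of Four Users and Three Files}\label{sec:ex}
Take $K=4$ and $\bt=(2,2,1)$. Each of $W_1$ and $W_2$ is cut into six subfiles, one for each pair of users. The file $W_3$ is cut into four subfiles, one for each user. The subfile $W_{j,S}$ is cached by the users in $S$. For $\bd=(1,1,2,3)$, the best ordering gives $B_\bd(\bt)=c_1(2)+c_2(1)+c_3(2)=1$.

This rate cannot be achieved. Let $\rho(\cU)$ be the entropy left in the message when all the symbols outside $\cU$ are revealed, and put
\[
\cU_1=\{W_{2,\{2,4\}},W_{3,\{2\}},W_{3,\{3\}}\},\qquad
\cU_2=\{W_{2,\{1,4\}},W_{3,\{1\}},W_{3,\{3\}}\}.
\]
User $k\in\{1,2\}$ decodes half a file without knowing $\cU_k$, so the rate satisfies $R\ge\frac12+\rho(\cU_k)$. The permutation bound estimates $\rho(\cU_1)$ and $\rho(\cU_2)$ separately, each by $\frac12$. We combine them instead:
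\[
\rho(\cU_1)+\rho(\cU_2)\ge\rho(\cU_1\cup\cU_2)+\rho(\cU_1\cap\cU_2).
\]
In the union, once $W_{3,\{3\}}$ is revealed, user 3 decodes both subfiles of $W_2$, and then user 4 decodes $W_{3,\{1\}}$ and $W_{3,\{2\}}$. In the intersection, user 4 decodes $W_{3,\{3\}}$. Therefore $2R\ge1+(\frac13+\frac12)+\frac14$, that is, $R\ge\frac{25}{24}$. The interference cannot be aligned perfectly at users 1 and 2 at the same time.

The value $\frac{25}{24}$ is exact, and the key step of the code is as follows. Let $F=24$. Add three symbols of $W_{2,\{1,4\}}$ and three symbols of $W_{2,\{2,4\}}$ to the six symbols of $W_{3,\{3\}}$, and leave the last symbol of each of these two subfiles uncoded. User 1 knows one of the eight resulting symbols. His unknowns are the other seven, the six symbols of $W_{3,\{2\}}$, and twelve symbols of $W_1$, for a total of 25. Section \ref{sec:three} completes this to a message of 25 symbols.

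To refute the conjecture we must also exclude every other placement. This is done in Sections \ref{sec:opt} and \ref{sec:num}.

\section{The Placement Strategy}\label{sec:place}
Let $W_{j,S}$ consist of the symbols of $W_j$ that are cached by exactly the users in $S$. We call $|S|$ their \emph{level}. A placement is \emph{symmetric} if $|W_{j,S}|=a_{j,|S|}$ for some array $\ba=(a_{j,r})$. For a sequence $f$, write
\[
\av f_j=\sum_{r=0}^K\binom Kr a_{j,r}f(r)
\]
for the mean of $f$ at the level of a random symbol of $W_j$. For example, $\av{c_i}_j$ is the length of the part of $W_j$ that is missing at all of $i$ given users. If $t_j$ is the mean level of $W_j$, then each user spends memory $t_j/K$ on $W_j$. Let ${\cal A}(M)$ be the compact set of arrays $\ba\ge0$ with $\av1_j=1$ for all $j$ and $\sum_jt_j\le KM$.

The next reduction is standard; compare \cite{sym}.

\begin{lemma}\label{lem:sym}
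For every scheme there is a scheme with the same expected rate whose placement is symmetric and lies in ${\cal A}(M)$.
\end{lemma}
\begin{IEEEproof}
Take files of $K!F$ symbols and cut them into $K!$ parts. Run the given scheme on each part, with a different permutation of the users. The resulting placement is symmetric and meets the memory constraint. The entropies of the $K!$ messages add up, and permuting the users does not change the law of $\bd$.
\end{IEEEproof}

For $\bt\in{\cal T}(M)$, the \emph{$\bt$-placement} is the symmetric placement in which $W_j$ has mean level $t_j$ and uses only the levels $\lfloor t_j\rfloor$ and $\lceil t_j\rceil$. Up to the labels of the subfiles, it is the placement of \cite{sqg} with memory-sharing between neighboring integer points. By Jensen's inequality, every symmetric placement with mean levels $\bt$ satisfies
\begin{equation}\label{eq:jensen}
\av f_j\ge f(t_j)\quad\text{for every convex }f,
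\end{equation}
with equality for the $\bt$-placement. As in \cite{dd}, we extend $B_\bd$ to symmetric placements by
\[
B_\bd(\ba)=\max_\pi\sum_{i=1}^{|\cN|}\av{c_i}_{\pi(i)}.
\]
An argument $\bt$ in place of $\ba$ always refers to the $\bt$-placement.

We will cut subfiles in real proportions. Rounding affects a number of symbols that is bounded independently of $F$. These symbols can be sent uncoded at no cost in the limit.

\section{Delivery Strategies}\label{sec:del}
Each strategy first builds a linear function $Y$ of the files from which every user can decode. The length of $Y$ does not matter, because of the following lemma.

\begin{lemma}\label{lem:comp}
Let $Y$ be a linear function of the files and let $J\subseteq[K]$ be nonempty. There is a linear function of $Y$, of length $\max_{k\in J}H(Y|Z_k)$, from which every user in $J$ can recover $Y$.
\end{lemma}
\begin{IEEEproof}
User $k$ knows $Y$ up to an element of a subspace $V_k$ of dimension $FH(Y|Z_k)$. We need a linear map that is injective on every $V_k$. Suppose that the ambient dimension exceeds $\max_k\dim V_k$. Since the field has more than $K$ elements, some vector lies outside all the $V_k$. The quotient map by that vector lowers the dimension by one and is injective on each $V_k$. Repeat this until the dimension is $\max_k\dim V_k$.
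\end{IEEEproof}
We refer to this operation as \emph{compressing $Y$ for $J$}.

\subsection{At Most Two Requested Files}
This is the strategy of \cite{sqg}, applied to all the levels at once.

\begin{proposition}\label{prop:two}
If $|\cN|\le2$, the rate $B_\bd(\ba)$ is achievable for every symmetric placement.
\end{proposition}
\begin{IEEEproof}
If $\cN=\{j\}$, compress $W_j$ for $[K]$. Now let $\cN=\{1,2\}$. For each $j\in\cN$ and $\sigma\subseteq[K]\setminus\Omega_j$, compress the block $(W_{j,S}:S\setminus\Omega_j=\sigma)$ for $\Omega_j$. By symmetry, the result is as long as the part of the block that any one user of $\Omega_j$ lacks. So the compressed blocks of $W_j$ have total length $\av{c_1}_j$. A user $k\notin\Omega_j$ knows those with $k\in\sigma$, and the others have total length $\av{c_2}_j$. Compressing the collection of all the compressed blocks for $[K]$ gives a rate of at most $\max\{\av{c_1}_1+\av{c_2}_2,\av{c_1}_2+\av{c_2}_1\}$.
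\end{IEEEproof}

\subsection{Three Requested Files, Two of Them Requested Once}\label{sec:three}
We say that $\bd$ has \emph{type $(K-2,1,1)$} if, after renaming the files, a set $\Omega$ of $n=K-2\ge1$ users requests $W_1$, a user $u$ requests $W_2$, and a user $v$ requests $W_3$. Split $W_j$ into $W_j^\emptyset,W_j^u,W_j^v,W_j^{uv}$, where the superscript lists those of $u,v$ who cache the symbol. For $j\in\{2,3\}$ and $s\in[0:n]$ let
\begin{equation}
G_j(s)=\sum_{i=0}^s\binom ni a_{j,i+1}.
\end{equation}
Thus $G_2(s)$ is the length of the part of $W_2^v$ cached by at most $s$ users of $\Omega$, and $G_3(s)$ is the same for $W_3^u$. Define
\begin{equation}\label{eq:T}
T_\bd(\ba)=\av{c_1}_1+\av{c_3}_2+\av{c_3}_3+\frac1n\sum_{s=0}^{n-1}\max\{G_2(s),G_3(s)\}.
\end{equation}
The sum $\sum_{s<n}G_j(s)$ counts each symbol once for every user of $\Omega$ who lacks it, so it equals $n\av{c_2-c_3}_j$. Consequently
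\begin{equation}\label{eq:Delta}
T_\bd(\ba)=\av{c_1}_1+\av{c_2}_2+\av{c_3}_3+\Delta(\ba),\qquad
\Delta(\ba)=\frac1n\sum_{s=0}^{n-1}\big(G_3(s)-G_2(s)\big)^+.
\end{equation}

\begin{proposition}\label{prop:three}
If $\bd$ has type $(K-2,1,1)$, the rate $\max\{B_\bd(\ba),T_\bd(\ba)\}$ is achievable for every symmetric placement.
\end{proposition}
\begin{IEEEproof}
We first align $W_2^v$ with $W_3^u$. Let $\Gamma(s)=\max\{G_2(s),G_3(s)\}$ and $\Gamma(-1)=0$. For each $\sigma\subseteq\Omega$ with $|\sigma|=s$, create a vector of length $(\Gamma(s)-\Gamma(s-1))/\binom ns$, called slot $\sigma$.

We claim that the symbols of $W_2^v$ can be given distinct positions in the slots so that every symbol in slot $\sigma$ is cached by all the users of $\sigma$. List the positions by increasing $|\sigma|$, list the symbols by increasing number of holders in $\Omega$, and match the two lists in order. Let $\phi(i,s)$ be the total length of the symbols with $i$ holders that are matched to slots with $|\sigma|=s$. Since $G_2(i)\le\Gamma(i)$, we have $\phi(i,s)=0$ for $s>i$. Now let each subfile with holder set $\tau\subseteq\Omega$, $|\tau|=i$, send a piece of length $\phi(i,s)/\big(\binom ni\binom is\big)$ to each slot $\sigma\subseteq\tau$ with $|\sigma|=s$. All the slots with the same $s$ receive the same load, so none overflows. This proves the claim.

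Assign positions to $W_3^u$ in the same way. Let $Y_\Omega$ be the sum of the two arrangements, with zeros in the unused positions. A user $k\in\Omega$ knows every slot $\sigma\ni k$, so
\begin{equation}\label{eq:slots}
H(Y_\Omega|Z_k)\le\sum_{s=0}^n\Big(1-\frac sn\Big)\big(\Gamma(s)-\Gamma(s-1)\big)=\frac1n\sum_{s=0}^{n-1}\Gamma(s).
\end{equation}
Let $Y=(Y_\Omega,Y_0,Y_u,Y_v,W_1^{uv})$, where
\begin{itemize}
\item $Y_0$ is $W_1^\emptyset$ compressed for $\Omega$, of length $\av{c_3}_1$;
\item $Y_u$ is $(W_1^u,W_2^\emptyset)$ compressed for $\Omega\cup\{u\}$, of length $\max\{\av{c_2}_2,\av{c_2-c_3}_1+\av{c_3}_2\}$;
\item $Y_v$ is $(W_1^v,W_3^\emptyset)$ compressed for $\Omega\cup\{v\}$.
\end{itemize}
From $Y$, the users of $\Omega$ recover all four parts of $W_1$. User $u$ recovers $W_2^\emptyset$ from $Y_u$, and $W_2^v$ from $Y_\Omega$ because he knows $W_3^u$. User $v$ decodes in the same way.

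For $k\in\Omega$, the components of $Y$ other than $Y_\Omega$ are functions of $(W_1,W_2^\emptyset,W_3^\emptyset)$, of which user $k$ lacks a length $\av{c_1}_1+\av{c_3}_2+\av{c_3}_3$. With \eqref{eq:slots}, this gives $H(Y|Z_k)\le T_\bd(\ba)$. Given $Z_v$, the components $Y_\Omega,Y_v,W_1^{uv}$ depend only on $W_3$. Hence
\[
H(Y|Z_v)\le\av{c_1}_3+|Y_0|+|Y_u|
=\av{c_1}_3+\max\{\av{c_2}_2+\av{c_3}_1,\av{c_2}_1+\av{c_3}_2\}\le B_\bd(\ba).
\]
Likewise $H(Y|Z_u)\le B_\bd(\ba)$. It remains to compress $Y$ for $[K]$.
\end{IEEEproof}

\subsection{Four Users with Distinct Requests}
Let $K=4$, and rename the files so that user $k$ requests $W_k$. With $(k,l,u,v)$ running over the orderings of $[4]$, define
\begin{equation}\label{eq:Q}
Q_\bd(\ba)=\max_{(k,l,u,v)}\big\{\av\gamma_k+\av\gamma_l+\av\alpha_u+\av\beta_v\big\}.
\end{equation}

\begin{proposition}\label{prop:four}
If $K=4$ and the requests are distinct, the rate $\max\{B_\bd(\bt),Q_\bd(\bt)\}$ is achievable for every $\bt$-placement.
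\end{proposition}
\begin{IEEEproof}
Send the four subfiles of level 0 uncoded. This leaves a budget $R=\max\{B_\bd,Q_\bd\}-\sum_{k=1}^4a_{k,0}$. Write $(x_k,y_k,w_k)=(a_{k,1},a_{k,2},a_{k,3})$, so that user $k$ still needs a length $\delta_k=3x_k+3y_k+w_k$. Put
\[
z_k=R-\delta_k-\sum_{\{i,j\}\not\ni k}\max(x_i,x_j),\qquad e_{ui}=(x_i-x_u)^+,\qquad e_u=\sum_{i\ne u}e_{ui}.
\]

\emph{Step 1: three inequalities.} We show that every ordering $(k,l,u,v)$ satisfies
\begin{align}
y_u&\le z_k+e_{ul}+e_{uv},\label{eq:h1}\\
2y_u&\le z_k+z_l+e_u,\label{eq:h2}\\
3y_u&\le z_k+z_l+z_v+e_u.\label{eq:h3}
\end{align}
Inequality \eqref{eq:h1} is equivalent to $R\ge\delta_k+2x_u+y_u+\max(x_l,x_v)$. This follows from the orderings $(k,u,l,v)$ and $(k,u,v,l)$ in $B_\bd$. Choosing $u\neq k$ with the largest $x_u$ in \eqref{eq:h1} also shows that $z_k\ge0$.

If $e_u=0$, then \eqref{eq:h2} and \eqref{eq:h3} are sums of instances of \eqref{eq:h1}. Assume that $e_u>0$, and let $b$ be a user with the largest $x_b$. Then $b\ne u$, $e_b=0$ and $x_b>0$. A $\bt$-placement never uses both levels 1 and 3 for one file, so $w_b=0$. By \eqref{eq:h1},
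\begin{equation}\label{eq:yb}
y_b\le z_i\quad\text{for all }i\ne b.
\end{equation}
The definitions show that $z_m+3y_m+w_m-e_m=R-\sum_{\{i,j\}}\max(x_i,x_j)$ for every user $m$, where the sum is over all six pairs. Comparing $m=u$ with $m=b$, and using $z_u\ge y_b$, we get
\begin{equation}\label{eq:star}
3y_u-e_u\le z_b+2y_b.
\end{equation}
Together with \eqref{eq:yb}, this proves \eqref{eq:h3}.

For \eqref{eq:h2}, suppose first that $b\in\{k,l\}$, say $b=k$. If $y_u\le z_l$, add this inequality to \eqref{eq:h1}. Otherwise \eqref{eq:yb} and \eqref{eq:star} give $3y_u-e_u\le z_k+2z_l\le z_k+z_l+y_u$, as required. Finally, if $b=v$, then \eqref{eq:h2} is equivalent to
\[
2R\ge\delta_k+\delta_l+(3x_u+2y_u)+3x_v,
\]
which follows from the ordering $(k,l,u,v)$ in $Q_\bd$.

\emph{Step 2: the code.} Create a slot for each $J\subseteq[4]$ with $|J|\ge2$. Its length is $\max(x_i,x_j)$ if $J=\{i,j\}$, it is $z_k$ if $J=[4]\setminus\{k\}$, and it is $\max_kw_k$ if $J=[4]$. For each user $u$ separately, we give distinct positions to the symbols that $u$ still needs. A symbol of $W_{u,S}$ may be put in slot $J$ only if $u\in J$ and $J\setminus\{u\}\subseteq S$.

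Put the subfile of level 3 in slot $[4]$. Put $W_{u,\{i\}}$ in slot $\{u,i\}$, where it leaves a free length $e_{ui}$. Each remaining subfile $W_{u,\{l,v\}}$ may use slot $[4]\setminus\{k\}$ and the free parts of slots $\{u,l\}$ and $\{u,v\}$. Hall's conditions for one, two and three of these subfiles are exactly \eqref{eq:h1}, \eqref{eq:h2} and \eqref{eq:h3}. So the assignment exists.

Let $Y$ be the sum of the four arrangements. In a slot that contains $k$, user $k$ knows the symbols placed for all the other users. He can therefore decode, and these slots contribute at most $\delta_k$ to $H(Y|Z_k)$. The other slots have total length $z_k+\sum_{\{i,j\}\not\ni k}\max(x_i,x_j)=R-\delta_k$. Thus $H(Y|Z_k)\le R$ for all $k$, and Lemma \ref{lem:comp} completes the proof.
\end{IEEEproof}

\section{Converse Bound for Uncoded Placement}\label{sec:conv}
Fix an uncoded placement, a request vector $\bd$ and a valid message $X_\bd$, which need not be linear. For a set $\cU$ of symbol positions, let $W_\cU$ denote the symbols in these positions, and define
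\[
\rho(\cU)=H(X_\bd|W_{\cU^c}).
\]
The function $\rho$ is non-negative and non-decreasing, and its value on the set of all positions is the delivery rate. It is submodular, since $\rho(\cU)=H(X_\bd,W_{\cU^c})-|\cU^c|$.

Among the positions that user $k$ does not cache, let $D_k$ be those in $W_{d_k}$ and let $I_k$ be those in the other files. For $J\subseteq[K]$, let $I_J^{(i)}$ be the set of positions that lie in $I_k$ for at least $i$ users $k\in J$.

\begin{lemma}\label{lem:main}
For every set $\cU$ of positions and every nonempty $J\subseteq[K]$,
\begin{equation}\label{eq:main}
|J|\,\rho(\cU)\ge\sum_{k\in J}|\cU\cap D_k|+\sum_{i=1}^{|J|}\rho\big(\cU\cap I_J^{(i)}\big).
\end{equation}
In particular, for any users $k_1,\dots,k_m$,
\begin{equation}\label{eq:chain}
\rho(\cU)\ge\sum_{i=1}^m|\cU\cap I_{k_1}\cap\dots\cap I_{k_{i-1}}\cap D_{k_i}|.
\end{equation}
\end{lemma}
\begin{IEEEproof}
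Let ${\cal V}=\cU\cap(D_k\cup I_k)$. The symbols outside ${\cal V}$ include $Z_k$, so together with $X_\bd$ they determine $W_{\cU\cap D_k}$. Hence
\begin{equation}\label{eq:one}
\rho(\cU)\ge\rho({\cal V})=H(X_\bd,W_{\cU\cap D_k}|W_{{\cal V}^c})=|\cU\cap D_k|+\rho(\cU\cap I_k).
\end{equation}
Iterating \eqref{eq:one} gives \eqref{eq:chain}.

Now sum \eqref{eq:one} over $k\in J$. In the family $(\cU\cap I_k)_{k\in J}$, repeatedly replace two incomparable sets by their union and their intersection. By submodularity, this does not increase the sum of the values of $\rho$. It preserves the number of sets that contain each position. It strictly increases the sum of the squared cardinalities, so the process ends with a chain. The only chain with the given multiplicities is $(\cU\cap I_J^{(i)})_{i}$. This proves \eqref{eq:main}.
\end{IEEEproof}

Inequality \eqref{eq:chain} is the usual acyclic bound \cite{yma,wtp}. The gain comes from applying \eqref{eq:main} with $|J|>1$ before it. Define
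\begin{equation}\label{eq:L}
L_\bd=\begin{cases}
\max\{B_\bd,T_\bd\}&\text{if $\bd$ has type }(K-2,1,1),\\
\max\{B_\bd,Q_\bd\}&\text{if }K=|\cN|=4,\\
B_\bd&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:conv}
Under a symmetric placement $\ba$, every valid message satisfies $H(X_\bd)\ge L_\bd(\ba)$. Consequently, for all $N,K,\bp$ and $M$,
\[
\bar R^*\ge\bar L:=\min_{\ba\in{\cal A}(M)}\E\,L_\bd(\ba)\ge\bar B.
\]
\end{theorem}
\begin{IEEEproof}
Write $R=H(X_\bd)$. For an ordering $\pi$, apply \eqref{eq:chain} to the set of all positions, with $k_i\in\Omega_{\pi(i)}$. This gives $R\ge B_\bd(\ba)$.

Let $\bd$ have type $(K-2,1,1)$. For $s\in[0:n-1]$, the set $\cU_s=I_\Omega^{(n-s)}$ consists of the positions outside $W_1$ that are cached by at most $s$ users of $\Omega$. By \eqref{eq:main} with $J=\Omega$,
\[
nR\ge n\av{c_1}_1+\sum_{s=0}^{n-1}\rho(\cU_s).
\]
Applying \eqref{eq:chain} in the two orders $(u,v)$ and $(v,u)$ gives
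\[
\rho(\cU_s)\ge|\cU_s\cap W_2^\emptyset|+|\cU_s\cap W_3^\emptyset|+\max\{G_2(s),G_3(s)\}.
\]
For $j\in\{2,3\}$ we have $\sum_s|\cU_s\cap W_j^\emptyset|=\sum_{k\in\Omega}|I_k\cap W_j^\emptyset|=n\av{c_3}_j$. Therefore $R\ge T_\bd(\ba)$.

Let $K=4$ with distinct requests, and fix an ordering $(k,l,u,v)$. By \eqref{eq:main} with $J=\{k,l\}$,
\[
2R\ge\av{c_1}_k+\av{c_1}_l+\rho(I_k\cup I_l)+\rho(I_k\cap I_l).
\]
Apply \eqref{eq:chain} to the union in the order $(u,v,k,l)$, and to the intersection in the order $(v,u)$. Counting by inclusion-exclusion, we obtain
\begin{align*}
\rho(I_k\cup I_l)&\ge\av{2c_2-c_3}_u+\av{2c_3-c_4}_v+\av{c_4}_k+\av{c_4}_l,\\
\rho(I_k\cap I_l)&\ge\av{c_3}_v+\av{c_4}_u.
\end{align*}
By \eqref{eq:abc}, these three inequalities yield $R\ge Q_\bd(\ba)$.

Finally, $\bar R^*\ge\bar L$ follows from Lemma \ref{lem:sym}, and $\bar L\ge\bar B$ follows from \eqref{eq:jensen}.
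\end{IEEEproof}

\section{Optimality Results}\label{sec:opt}
\subsection{The Optimal Trade-off for $K\le4$}

\begin{theorem}\label{thm:exact}
Let $\bp$ and $M$ be arbitrary. If $K\le3$ or $N\le2$, then $\bar R^*=\bar B$. If $K=4$, then for every $N$,
\begin{equation}\label{eq:exact}
\bar R^*=\min_{\bt\in{\cal T}(M)}\ \sum_{\bd\in[N]^4}p_{d_1}p_{d_2}p_{d_3}p_{d_4}\,L_\bd(\bt).
\end{equation}
Here $L_\bd(\bt)$ is the largest of $B_\bd(\bt)$ and the following terms:
\begin{itemize}
\item $c_1(t_k)+\alpha(t_u)+\beta(t_v)$, over the two orderings $(k,u,v)$ of $\cN$ in which $W_k$ is requested twice, if $|\cN|=3$;
\item $\gamma(t_k)+\gamma(t_l)+\alpha(t_u)+\beta(t_v)$, over all orderings $(k,l,u,v)$ of $\cN$, if $|\cN|=4$.
\end{itemize}
In all these cases the optimum is attained by a $\bt$-placement with linear delivery.
\end{theorem}
\begin{IEEEproof}
We expand the maxima in \eqref{eq:T}. Choosing the same file for every $s$ gives one of the terms of $B_\bd$. For $K=3$ there is no other choice, so $L_\bd=B_\bd$. For $K=4$ we have $G_j(0)=a_{j,1}$, $G_j(1)=a_{j,1}+2a_{j,2}$ and $\av{c_3}_j=a_{j,0}+a_{j,1}$. The two mixed choices then give $\av{c_1}_1+\av\alpha_2+\av\beta_3$ and $\av{c_1}_1+\av\beta_2+\av\alpha_3$. Together with \eqref{eq:Q}, this shows that \eqref{eq:L} has the stated form.

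In each case of the theorem, $L_\bd(\ba)$ is thus a maximum of sums $\sum_j\av{f_j}_j$ with every $f_j$ convex. By \eqref{eq:jensen}, $L_\bd(\ba)\ge L_\bd(\bt)$, where $\bt$ is the vector of mean levels of $\ba$. Theorem \ref{thm:conv} now gives $\bar R^*\ge\min_\bt\E L_\bd(\bt)$. Conversely, Propositions \ref{prop:two}--\ref{prop:four} cover every request vector in these cases, and they achieve $L_\bd(\bt)$.
\end{IEEEproof}

The objective in \eqref{eq:exact} is convex and piecewise linear, so the best memory allocation is the solution of a linear program.

\subsection{The Permutation Bound Fails in All Remaining Cases}
We will bound the expected rate as follows. Suppose that for each $\bd$ we choose an ordering of $\cN$, possibly at random. Let $\mathrm{pos}(j)$ be the position of file $j$, and put
\begin{equation}\label{eq:g}
g_j(r)=\E\big[{\bf 1}\{j\in\cN\}\,c_{\mathrm{pos}(j)}(r)\big].
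\end{equation}
For every $\mu\ge0$ and $\ba\in{\cal A}(M)$, the memory constraint gives
\begin{equation}\label{eq:lag}
\E B_\bd(\ba)\ge\sum_j\av{g_j}_j\ge\sum_j\av{g_j(r)+\mu r}_j-\mu KM.
\end{equation}

\begin{theorem}\label{thm:fail}
There is an absolute constant $\epsilon_0>0$ with the following property. For every $N\ge3$ and $K\ge4$, there are a cache size $M$ and strictly positive popularities $\bp$ such that
\[
\bar R^*\ge\bar B+\epsilon_0.
\]
Hence $\bar R^*=\bar B$ holds for all $\bp$ and $M$ if and only if $N\le2$ or $K\le3$.
\end{theorem}
\begin{IEEEproof}
By Theorem \ref{thm:conv}, it suffices to bound $\bar L-\bar B$ from below. In the first two steps $N=3$.

\emph{Step 1: a positive gap for each $K$.} For $K=4$, Section \ref{sec:num} gives an instance with $\bar L-\bar B=8/625$. Let $K\ge5$, $M=5/K$, $\bt^\circ=(2,2,1)$ and $\bp=(\frac{1-\theta}2,\frac{1-\theta}2,\theta)$. Among the requested files, put files 1 and 2 first, in uniformly random order, and put file 3 last. Then $g_1=g_2$. For $i\le2$,
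\[
c_i(2)-c_{i+1}(2)=\frac{2(K-i-1)}{K(K-1)}\ge\frac1K=c_i(1)-c_{i+1}(1).
\]
So at $\bt^\circ$, moving file 3 one position later never lowers the value of an ordering. Our orderings therefore attain $B_\bd(\bt^\circ)$, and
\begin{equation}\label{eq:B0}
\bar B\le\E B_\bd(\bt^\circ)=2g_1(2)+g_3(1).
\end{equation}

For $0<\theta\le\frac13$, each file is second with positive probability, so every $g_j$ is a strictly convex sequence. At $\theta=0$ we have $g_3(0)-g_3(2)=0<g_1(1)-g_1(3)$. At $\theta=\frac13$ the files are equally popular, file 3 comes last, and $c_i(0)-c_i(2)$ is non-decreasing in $i$. Thus
\[
g_3(0)-g_3(2)\ge g_1(0)-g_1(2)>g_1(1)-g_1(3).
\]
By continuity, there are $\theta\in(0,\frac13)$ and $\mu>0$ with
\[
g_3(0)-g_3(2)=g_1(1)-g_1(3)=2\mu.
\]
Fix these values. By strict convexity, $g_1(r)+\mu r$ has its unique minimum at $r=2$, and $g_3(r)+\mu r$ has its unique minimum at $r=1$.

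If $\ba\in{\cal A}(M)$ is not the $\bt^\circ$-placement, then \eqref{eq:lag} and \eqref{eq:B0} give $\E L_\bd(\ba)>2g_1(2)+g_3(1)\ge\bar B$. If $\ba$ is the $\bt^\circ$-placement, consider the request vectors in which $W_2$ and $W_3$ are each requested once. They have positive probability. For them $G_2(0)=0$ and $G_3(0)=1/K$, so \eqref{eq:Delta} gives $T_\bd>B_\bd$. Again $\E L_\bd(\ba)>\bar B$. The minimum over the compact set ${\cal A}(M)$ is attained, so $\bar L>\bar B$.

\emph{Step 2: a gap that persists as $K\to\infty$.} Take $M=1$, $p_2=\lambda_2/K$ and $p_3=\lambda_3/K$, where $e^{-\lambda_2}=\frac14$ and $e^{-\lambda_3}=\frac{47}{95}$. In the limit, $W_1$ is always requested, and the numbers of requests for $W_2$ and $W_3$ are independent Poisson variables with means $\lambda_2$ and $\lambda_3$. In particular, the probability $\eta_K$ that $W_2$ and $W_3$ are each requested once has a positive limit.

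Order the requested files by their indices. For $i\le3$, $c_i(Km)\to(1-m)^i$ uniformly in $m\in[0,1]$. Hence $g_j(Km)+m\to h_j(m)$ uniformly, where
\[
h_1(m)=1,\qquad h_2(m)=\tfrac34(1-m)^2+m,\qquad h_3(m)=\tfrac{12}{95}(1-m)^2+\tfrac{36}{95}(1-m)^3+m.
\]
The functions $h_2$ and $h_3$ are strictly convex on $[0,1]$, with minima at $\frac13$ and $\frac16$. Put $\omega=h_2(\frac13)+h_3(\frac16)$.

At $\bt=K(\frac12,\frac13,\frac16)$, the uncached fractions of the three files are $x=(\frac12,\frac23,\frac56)$. Coordinatewise,
\[
216(x-x^2)=(54,48,30),\quad 216(x-x^3)=(81,80,55),\quad 216(x^2-x^3)=(27,32,25).
\]
File 1 maximizes the first two vectors and file 2 maximizes the third. So, in the limit, the index order is a best ordering of every $\cN\ni1$. It follows that $\limsup_K\bar B\le\omega$.

Let $\ba$ attain $\bar L$, and let $K\xi_j$ be the level of a random symbol of $W_j$. By \eqref{eq:Delta}, and by the second inequality of \eqref{eq:lag} with $\mu=1/K$,
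\[
\bar L\ge\sum_j\av{g_j}_j+\eta_K\Delta(\ba)\ge\E h_2(\xi_2)+\E h_3(\xi_3)+\eta_K\Delta(\ba)-o(1).
\]
Suppose that $\bar L-\bar B\to0$ along a subsequence. Along it we must have $\xi_2\to\frac13$ and $\xi_3\to\frac16$ in probability, and $\Delta(\ba)\to0$. On the other hand, the identity $\binom{K-2}{r-1}/\binom Kr=\frac{r(K-r)}{K(K-1)}$ gives
\[
G_j(s)=\frac K{K-1}\,\E\big[\xi_j(1-\xi_j){\bf 1}\{K\xi_j\le s+1\}\big].
\]
Thus $G_2(s)\to0$ and $G_3(s)\to\frac5{36}$, uniformly for $K/5\le s\le K/4$. This forces $\liminf\Delta(\ba)\ge\frac1{20}\cdot\frac5{36}$, a contradiction. Hence $\liminf_K(\bar L-\bar B)>0$.

\emph{Step 3: more files.} Use Step 2 for all large $K$, and Step 1 for the finitely many others. We obtain $\epsilon_0>0$ and, for each $K\ge4$, a three-file instance with $\bar L-\bar B\ge2\epsilon_0$. Appending files of probability zero changes neither $\bar L$ nor $\bar B$. Both are continuous in $\bp$, being minima of jointly continuous functions over fixed compact sets. So we can make all the probabilities positive and keep a gap of at least $\epsilon_0$.

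The last assertion of the theorem now follows from Theorem \ref{thm:exact}.
\end{IEEEproof}

\subsection{The Gap for Arbitrary $N$ and $K$}
Although the permutation bound is not exact, it is never far from the optimum. The scheme in the next proof is a threshold rule in the manner of \cite{zlw}. Our contribution is its comparison with $\bar B$.

\begin{theorem}\label{thm:factor}
For all $K\ge2$ and all $N$, $\bp$ and $M$,
\[
\bar B\le\bar R^*\le\Big(2+\frac1{K-1}\Big)\bar B.
\]
\end{theorem}
\begin{IEEEproof}
If $M=0$, then $\bar R^*=\bar B=\E|\cN|$. Let $M>0$, and discard the files of probability zero. Let $P_j=1-(1-p_j)^K$ be the probability that $W_j$ is requested. Define
\[
b_j=\min\{P_j,1/M\},\qquad U=\sum_jb_j,\qquad V=\max\Big\{\sum_jb_jm_j:0\le m_j\le1,\ \sum_jm_j\le M\Big\}.
\]
Note that $V\le\min(1,U)$. We compare both $\bar R^*$ and $\bar B$ with $U-V$.

\emph{Achievability.} Call $W_j$ popular if $P_j\ge1/M$, and let $N_0$ be the number of popular files. Suppose that $N_0<M$. Then a maximizer in the definition of $V$ has $m_j=1$ for all the popular files. Let every user cache the same fraction $m_j$ of $W_j$, and deliver the rest uncoded. The expected rate is $\sum_jP_j(1-m_j)=U-V$.

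Suppose that $N_0\ge M$, so that $V=1$. Cache only the popular files, and send any other requested file uncoded. At level $r$, the scheme of \cite{mn} serves any requests for the popular files at rate at most $\frac{K-r}{r+1}=\sum_{i=1}^Kc_i(r)$. Share the memory among the levels with binomial weights of parameters $K$ and $m=M/N_0$. This rate becomes $\sum_{i=1}^K(1-m)^i\le N_0/M-1$. Adding the expected cost of the other files, we again obtain $\bar R^*\le U-V$.

\emph{Converse.} Let $\kappa=K/(K-1)$. For $n\in[K]$ and $m\in[0,1]$ we claim that
\begin{equation}\label{eq:avg}
\frac1n\sum_{i=1}^nc_i(Km)\ge\frac{1-m}{1+\kappa(n-1)m}.
\end{equation}
The right side is convex in $m$, so it suffices to treat the case where $Km$ is an integer. Order $n$ given users at random, and let $S$ be a random set of $Km$ users. The left side is the probability that a designated one of the $n$ users and all his predecessors lie outside $S$. He lies outside $S$ with probability $1-m$. Given this, the number $\nu$ of the other $n-1$ users in $S$ has mean $\kappa(n-1)m$, and he precedes all of them with probability $1/(1+\nu)$. Jensen's inequality proves \eqref{eq:avg}.

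Form $A\subseteq\cN$ by keeping each requested file $j$ independently with probability $b_j/P_j$. Then $\Pr(j\in A)=b_j$. For $i\ne j$, the events $i\in\cN$ and $j\in\cN$ have non-positive covariance, because $(1-p_i-p_j)^K\le(1-p_i)^K(1-p_j)^K$. Hence $\E[\,|A|-1\mid j\in A]\le U$.

Fix $\bt\in{\cal T}(M)$ and put $m_j=t_j/K$. In $B_\bd(\bt)$, place the files of $A$ first, in uniformly random order, and drop the terms of the other files. The right side of \eqref{eq:avg} is convex and non-increasing in $n$. Therefore
\[
\E B_\bd(\bt)\ge\sum_jb_j\psi(m_j),\qquad\text{where }\psi(m)=\frac{1-m}{1+\kappa Um}.
\]
The function $\psi$ is convex and decreasing, and $\sum_jb_jm_j\le V$. One more application of Jensen's inequality gives
\[
\E B_\bd(\bt)\ge U\psi(V/U)=\frac{U-V}{1+\kappa V}\ge\frac{\bar R^*}{1+\kappa}.
\]
Minimizing over $\bt$ completes the proof.
\end{IEEEproof}

\section{Numerical Results}\label{sec:num}
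We evaluate one instance in exact arithmetic. Let $K=4$, $N=3$, $\bp=(\frac25,\frac25,\frac15)$ and $M=\frac54$. At $\bt=(2,2,1)$ the rates are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Requested files&$625\times$ probability&$B_\bd$&$L_\bd$\\
\hline
$\{1\}$ or $\{2\}$&32&$1/2$&$1/2$\\
$\{3\}$&1&$3/4$&$3/4$\\
$\{1,2\}$&224&$2/3$&$2/3$\\
$\{1,3\}$ or $\{2,3\}$&128&1&1\\
$\{1,2,3\}$, with $W_3$ requested twice&48&1&1\\
$\{1,2,3\}$, with $W_1$ or $W_2$ requested twice&192&1&$25/24$\\
\hline
\end{tabular}
\end{center}
The expectations of the last two columns are $6409/7500$ and $6505/7500$. We now check that this allocation minimizes both.

For $\bar B$, order the requested files as in $(1,3,2)$ or as in $(2,3,1)$, with equal probability. The sequences \eqref{eq:g} are
\[
625g_1=625g_2=312c_1+112c_2+120c_3,\qquad 625g_3=c_1+368c_2.
\]
For $\bar L$, change only the last row of the table. There, use the term of Theorem \ref{thm:exact} that assigns $c_1$ to the repeated file, $\beta$ to $W_3$, and $\alpha$ to the remaining file. This gives $\E L_\bd(\ba)\ge\sum_j\av{\tilde g_j}_j$, where
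\[
625\tilde g_1=625\tilde g_2=312c_1+112c_2+24c_3+96\alpha,\qquad 625\tilde g_3=c_1+176c_2+192\beta.
\]
Adding $135r$ to each sequence gives
\begin{align*}
625g_1+135r&=(544,\ 455,\ 444\tfrac23,\ 483,\ 540),&
625g_3+135r&=(369,\ 319\tfrac34,\ 331\tfrac56,\ 405\tfrac14,\ 540),\\
625\tilde g_1+135r&=(544,\ 467,\ 460\tfrac23,\ 483,\ 540),&
625\tilde g_3+135r&=(369,\ 295\tfrac34,\ 299\tfrac56,\ 405\tfrac14,\ 540).
\end{align*}
The minima are at $r=2$ for the first two files and at $r=1$ for the third. The argument of \eqref{eq:lag}, with $\mu=135/625$, therefore gives lower bounds equal to the two expectations above. Hence
\[
\bar B=\frac{6409}{7500}\approx0.8545,\qquad\bar R^*=\bar L=\frac{6505}{7500}\approx0.8673,
\]
and the gap is $8/625$. For comparison, the scheme of \cite{yma} with equal memory for the three files has an expected rate of about $0.8784$.

\section{Concluding Remarks}\label{sec:end}
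The permutation bound follows one chain of decoders at a time. This is enough for two files or for three users. With three files and four users, two users can already require incompatible alignments of the same symbols, and Lemma \ref{lem:main} measures the cost of this conflict. For four users that cost accounts for the whole gap, and the placement of \cite{sqg} remains optimal. For $N\ge3$ and $K\ge5$, our results determine the trade-off within a factor of at most $9/4$. Its exact value remains open, as does the question of whether two adjacent levels per file are always sufficient.

\end{document}
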